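\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqb}{\overline{\mathbb{F}}_q}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Sets of points with few tangents]{Sets of points with few tangents in finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A stability version of Segre's theorem on ovals is obtained. For an odd prime $q$, a set of between $q/2$ and $(1+10^{-5})q$ points of $\PG(2,q)$ with $\tau\leq 10^{-5}q^2$ tangents differs from a conic in fewer than $3\tau/q$ points. The same holds for every odd $q$ if also $\tau\leq q^{3/2}/20$, and this exponent is optimal for squares. In particular, we prove the conjecture of Balister, Bollob\'as, F\"uredi and Thompson on odd secants for all odd $q\geq 2\cdot 10^5$. We also show that a set without tangents has at least $6q/5+3$ points if $q\geq 5$ is odd, and at least $3q/2+3$ points if $q$ is even and the set is not of even type. The previous bounds had the form $q+O(\sqrt q)$.
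\end{abstract}

\section{Introduction}

A tangent of a set of points $X\subset\PG(2,q)$ is a line that contains exactly one point of $X$. A conic has $q+1$ points and only $q+1$ tangents, and Segre \cite{segre55} proved that, for odd $q$, every set of $q+1$ points with no three collinear is a conic. The problem we study is whether every set with about $q$ points and few tangents has to be close to a conic. In this paper, we give an affirmative answer, in a range for the number of tangents whose order of magnitude is optimal when $q$ is a prime or a square.

The answer is classical for arcs, i.e., sets with no three points collinear. For odd $q$, an arc with more than about $q-\sqrt q/4$ points lies on a conic \cite{segre67}, and about $44q/45$ points suffice if $q$ is prime \cite{voloch}. Much less is known when collinear triples are allowed. Balister, Bollob\'as, F\"uredi and Thompson \cite{bbft} conjectured that $q+2$ points, with $q$ odd, always have at least $2q-2$ odd secants (lines meeting the set in an odd number of points). Ball and Csajb\'ok \cite{ballcsajbok} proved the bound $2q-c$, for a constant $c$. A set without tangents has at least $q+\frac14\sqrt{2q}+2$ points if $q$ is odd \cite{bsw}, and at least $q+1+\sqrt{q/6}$ points if $q$ is even and the set has an odd secant \cite{bszw}. To our knowledge these are the best bounds available, while the known examples have at least $3q/2$ points (see also \cite{hegernagy,vdv}). For even $q$, there is a stability theorem for sets with few odd secants \cite{szonyiweiner}.

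Our strategy has some resemblance to the work of Gimenez, Ruano and San-Jos\'e on subfield subcodes of projective Reed-Muller codes \cite{grs}. They prescribe a polynomial separately on each piece of the projective plane, and they use the homogenized field equations to show that the pieces come from one homogeneous polynomial of the required degree. For us, the pieces are the lines dual to the points of $X$, and the polynomial on each line comes from a division by a homogenized field equation. The compatibility of the pieces is a form of Segre's lemma of tangents, which was applied to sets that are not arcs in \cite{ballcsajbok,blokhuismazzocca,bsw}. For arcs, the resulting curve is essentially Segre's envelope \cite{segre67}.

In Section \ref{secfew}, we prove the stability theorem. The main point is that, outside a small exceptional set, lines with three or more points of $X$ can only appear as singular points of our curve. A reduced curve of small degree has few singular points, and this forces the tangents of $X$ to give many rational points on it. We then finish as Segre and Voloch did for arcs, although with worse constants. As consequences, we obtain the conjecture from \cite{bbft}, together with the case of equality, for $q\geq 2\cdot10^5$, a gap for the sizes of semiovals, and the structure of small Kakeya sets in the plane. Our argument does not cover the conjecture for smaller $q$.

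In Section \ref{secnone}, we consider sets without tangents, for which the same curve gives much better constants. We obtain the bounds $6q/5+3$ and $3q/2+3$ for the two problems mentioned above. Hence, in both problems the smallest size exceeds $q$ by an amount of order $q$, and not $\sqrt q$. We do not determine the optimal constants. In Section \ref{secexamples}, we give examples that show how far the results are from being sharp.

\section{Preliminaries}

Let $S=\fq[x_0,x_1,x_2]$ and $x=(x_0,x_1,x_2)$. As in \cite{grs}, a point $P$ of $\PG(2,q)$ is represented by the vector whose first nonzero coordinate is $1$. We put $L_P=P\cdot x\in S$, and we use the same symbol for the line $L_P=0$ in the \textit{dual plane}, the projective plane over $\fqb$ with coordinates $x$. The rational points of the dual plane are identified with the lines of $\PG(2,q)$, so that the rational points of $L_P$ are the lines through $P$. Conics are always nonsingular.

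Throughout this work, $X\subset \PG(2,q)$ is a nonempty set with $n=q+2+t$ points and $\tau$ tangents. The integer $t$ may be negative. For a point $z$ of the dual plane, $k_z$ is the number of $P\in X$ with $L_P(z)=0$. Thus $k_\ell=\abs{\ell\cap X}$ for a line $\ell$ of $\PG(2,q)$, which we call a \textit{$k_\ell$-secant}, and $k_z\leq 1$ if $z$ is not rational. For $P\in X$ we have $\sum_{\ell\ni P}(k_\ell-2)=t$. Adding over $P$ gives
\begin{equation}\label{eqsigma}
\sigma:=\sum_{k_\ell\geq 3}k_\ell(k_\ell-2)=nt+\tau .
\end{equation}

\subsection{Plane curves}

We refer to \cite{fulton,hkt} for the following facts. Let $\Psi\in S$ be a squarefree form of degree $d$, and let $m_z$ be its multiplicity at $z$. Some $\fqb$-linear combination of the partial derivatives of $\Psi$ is coprime to $\Psi$, and B\'ezout's theorem gives
\begin{equation}\label{eqsing}
\sum_z m_z(m_z-1)\leq d(d-1).
\end{equation}
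A branch $\beta$ of the curve $\Psi=0$, centered at $z$, has a valuation $v_\beta$ and a multiplicity $\mu_\beta$. The multiplicities of the branches at $z$ add up to $m_z$. All the lines through $z$ have valuation $\mu_\beta$ except one, the tangent line of $\beta$, whose valuation is larger. If $\Gamma$ is an irreducible component and the form $H$ does not vanish on $\Gamma$, then the sum of $v_\beta(H)$ over the branches of $\Gamma$ is $\deg \Gamma\cdot\deg H$.

The first part of the next result is the Hasse-Weil bound. The second is the St\"ohr-Voloch bound \cite{stohrvoloch} for the linear system of conics, as used in \cite{voloch}.

\begin{thm}\label{thmpoints}
Let $\Gamma$ be an absolutely irreducible plane curve over $\fq$ of degree $r\geq 3$, with $N$ nonsingular rational points. Then $N\leq q+1+(r-1)(r-2)\sqrt q$. If $q$ is prime and $q>2r$, then $N\leq \frac25 r(q+5r-10)$.
\end{thm}

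\subsection{Forms with prescribed restrictions to lines}

Let $y=(x_0^q,x_1^q,x_2^q)$. We collect the homogenized field equations in the vector
$$
w=x\times y=(x_1x_2^q-x_1^qx_2,\; x_2x_0^q-x_2^qx_0,\; x_0x_1^q-x_0^qx_1),
$$
whose entries generate the homogeneous vanishing ideal of the rational points \cite{mercier}. We compare it with the gradient of the R\'edei polynomial $Q=\prod_{P\in X}L_P$. The last assertion of the following lemma is Segre's lemma of tangents.

\begin{lem}\label{lemsign}
For each $P\in X$ there is a unique homogeneous rational function $f_P$ of degree $t$ on the line $L_P$ such that $\nabla Q=f_Pw$ on $L_P$. Its order at $z\in L_P$ is $k_z-2$ if $z$ is rational, and $0$ otherwise. If $\ell$ is a $2$-secant through $P,P'\in X$, then $f_P(\ell)=-f_{P'}(\ell)\neq 0$.
\end{lem}
\begin{proof}
Under a change of coordinates over $\fq$, the vectors $\nabla Q$ and $w$ are transformed by the same matrix, up to a constant. Changing the representatives of the points multiplies $Q$ by a constant. Both operations multiply all the $f_P$ by a common constant, so we may assume that $P=(1,0,0)$.

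On the line $x_0=0$ we have $\nabla Q=(Q/x_0,0,0)$ and $w=(w_0,0,0)$. The zeroes of $w_0$ are the $q+1$ rational points of this line, and they are simple. The form $Q/x_0$ has order $k_z-1$ at $z$. This proves the first two assertions.

For the last one, we may also assume that $P'=(0,1,0)$ and $\ell=(0,0,1)$. Then $Q=x_0x_1Q_0$, with $Q_0(\ell)\neq 0$, and
$$
f_P=\frac{Q_0}{x_2^q-x_1^{q-1}x_2},\qquad f_{P'}=\frac{Q_0}{x_0^{q-1}x_2-x_2^q}
$$
on the respective lines. The values at $\ell$ are $Q_0(\ell)$ and $-Q_0(\ell)$.
\end{proof}

\begin{ex}\label{extwolines}
Let $X=\{(1,0,a),(0,1,a)\mid a\in\fq\}$, two lines without their common point. We have $\tau=0$, $t=q-2$ and $Q=(x_0^q-x_0x_2^{q-1})(x_1^q-x_1x_2^{q-1})$. One obtains $f_P=x_2^{q-2}$ for the points of the first line, and $f_P=-x_2^{q-2}$ for those of the second.
\end{ex}

Because of the sign in Lemma \ref{lemsign}, it is the squares of the $f_P$ that can be glued. We use the following criterion.

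\begin{lem}\label{lemglue}
Let $L_1,\dots,L_r$ be distinct rational lines, and let $g_i\in S/(L_i)$ be forms of the same degree. Assume that, at each point lying on exactly $k\geq2$ of the lines, either $k=2$ and the two forms take the same value, or each of the $k$ forms vanishes to order at least $k-1$. Then there is a form in $S$ of that degree whose restriction to $L_i$ is $g_i$, for every $i$.
\end{lem}
\begin{proof}
Suppose that $H$ restricts to $g_1,\dots,g_{i-1}$. Let $z\in L_i$ be a point lying on exactly $j\geq 1$ of the lines $L_1,\dots,L_{i-1}$. We claim that $g_i-H$ has order at least $j$ at $z$ on $L_i$. This is clear in the first case of the hypothesis. In the second case, $g_i$ has order at least $k-1\geq j$, and so does $H$ on each of the $j$ previous lines. If $H$ had multiplicity less than $j$ at $z$, its lowest homogeneous part at $z$ would have $j$ distinct linear factors, which is impossible. Hence $H$ also has order at least $j$ on $L_i$, and the claim follows.

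Therefore $g_i-H$ is a multiple of $L_1\cdots L_{i-1}$ in $S/(L_i)$. Adding the corresponding multiple to $H$, we get a form that restricts to $g_1,\dots,g_i$.
\end{proof}

The functions $f_P$ have simple poles at the tangents of $X$, which we remove with an auxiliary form. Let $e=\lfloor\sqrt{2\tau}\rfloor$. Since $\binom{e+2}{2}>\tau$, we can fix a nonzero form $G\in S$ of degree $e$ that vanishes at every tangent. If $\tau=0$, we take $G=1$. We define
$$
X'=\{P\in X\mid L_P\nmid G\},
$$
so that $\abs{X\setminus X'}\leq e$.

\begin{prop}\label{propphi}
Assume that $X'\neq\emptyset$. Then $e+t\geq 0$, and there is a form $\Phi\in S$ of degree $2e+2t$ whose restriction to $L_P$ is $(Gf_P)^2\neq 0$, for every $P\in X'$.
\end{prop}
\begin{proof}
For $P\in X'$, the function $Gf_P$ is nonzero and has no poles, so it is a form of degree $e+t$. Let $\ell$ be a line containing $k'\geq 2$ points of $X'$. If $k_\ell=2$, the two squares agree at $\ell$ by Lemma \ref{lemsign}. If $k_\ell\geq 3$, the squares vanish to order at least $2k_\ell-4\geq k_\ell-1\geq k'-1$. Thus, Lemma \ref{lemglue} applies.
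\end{proof}

In what follows, we write $\Phi=F^2\Psi$, with $F,\Psi\in S$ and $\Psi$ squarefree, and we put $d=\deg\Psi$. We note that $d$ is even. For $P\in X'$, the restriction of $\Psi$ to $L_P$ is nonzero and all its zeroes have even order. In Example \ref{extwolines} we can take $\Phi=x_2^{2q-4}$, and $d=0$. This cannot happen for small sets if $q$ is odd. The count in the next proof is the one that gives Sachar's bound for the dual code of a plane \cite{sachar}.

\begin{lem}\label{lemnonsquare}
If $q$ is odd, $X'\neq\emptyset$ and $d=0$, then $q\leq 4e+3t$.
\end{lem}
\begin{proof}
Since $e+t\geq 0$, we may assume that $q+1-2e-t>0$. The constant $\Psi$ is a square in $\fq$ by Proposition \ref{propphi}, so we may take $\Phi=F^2$. Then $F=c_PGf_P$ on $L_P$, with $c_P=\pm1$, for every $P\in X'$.

Given $P\in X'$, there are at least $q+1-2e-t$ lines $\ell\ni P$ at which neither $G$ nor $Gf_P$ vanishes. Such a line is a $2$-secant, its second point $P'$ belongs to $X'$, and $c_{P'}=-c_P$ by Lemma \ref{lemsign}. Hence each sign occurs at least $q+1-2e-t$ times, and $q+2+t\geq 2(q+1-2e-t)$.
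\end{proof}

\section{Sets with few tangents}\label{secfew}

In this section $q$ is odd and $\eps=10^{-5}$. Our goal is the following result.

\begin{thm}\label{thmmain}
Let $q$ be odd, and let $X\subset\PG(2,q)$ be a set with $\tau$ tangents such that
$$
q/2\leq \abs{X}\leq (1+\eps)q+2\qquad\text{and}\qquad \tau\leq \eps q^2 .
$$
If $q$ is not prime, assume also that $\tau\leq q^{3/2}/20$. Then there is a conic $\C$ for which $a=\abs{\C\setminus X}$ and $b=\abs{X\setminus\C}$ satisfy
\begin{equation}\label{eqmain}
0.67\,(a+1)+0.39\,b\leq \tau/q .
\end{equation}
In particular, $X$ and $\C$ differ in fewer than $3\tau/q$ points.
\end{thm}

Its consequences for odd secants, semiovals and Kakeya sets can be found in Corollaries \ref{corodd}, \ref{corsemioval} and \ref{corkakeya}.

\subsection{Rational points on the curve $\Psi=0$}

We assume the hypotheses of Theorem \ref{thmmain}, and we set $D=2e+2\eps q$. From $t\leq\eps q$, $n\leq 2q$ and (\ref{eqsigma}) we obtain
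\begin{equation}\label{eqnumbers}
e\leq 0.0045\,q,\qquad D\leq 0.009\,q,\qquad \sigma\leq 3\eps q^2 .
\end{equation}
We have $X'\neq\emptyset$ because $n\geq q/2>e$. Hence $t\geq -e$ and $\abs{X'}\geq q-2e$. By Proposition \ref{propphi} and Lemma \ref{lemnonsquare}, we have $2\leq d\leq D$.

We write $\Phi/G^2=A/B$, where $A$ and $B$ are coprime forms. Both have degree at most $D$. For $P\in X'$, neither of them is divisible by $L_P$, and
\begin{equation}\label{eqAB}
A=f_P^2\,B\quad\text{on } L_P .
\end{equation}
Each irreducible factor of $\Psi$ has odd exponent in $\Phi/G^2$, so it divides exactly one of $A$ and $B$. For a branch $\beta$ of $\Psi$, let $U_\beta$ be the one of these two forms that vanishes on $\beta$, and let $V_\beta$ be the other one. B\'ezout's theorem, applied to each component, gives
\begin{equation}\label{eqV}
\sum_\beta v_\beta(V_\beta)\leq dD .
\end{equation}
We put $\nu_z=\abs{2k_z-4}$ if $z$ is rational, and $\nu_z=0$ otherwise. The next lemma controls the contact of $\Psi$ with the lines $L_P$ in any characteristic.

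\begin{lem}\label{lemcontact}
Let $\beta$ be a branch of $\Psi$ centered at $z$ whose tangent line is $L_P$, with $P\in X'$. Then $v_\beta(L_P)\leq v_\beta(V_\beta)+\nu_z\mu_\beta$.
\end{lem}
\begin{proof}
We choose affine coordinates $(u,L)$ centered at $z$, with $L=L_P$. Then $v_\beta(u)=\mu_\beta$. A polynomial $H$ that is not divisible by $L$ can be written as $H=u^{o(H)}H_0(u)+LH_1$, where $H_0(0)\neq0$ and $o(H)$ is the order of $H$ at $z$ on $L$.

Since $U_\beta$ vanishes on $\beta$, its two summands have the same valuation, and this gives $v_\beta(L)\leq o(U_\beta)\mu_\beta$. By (\ref{eqAB}) and Lemma \ref{lemsign}, $o(V_\beta)\geq o(U_\beta)-\nu_z$. Therefore
\[
v_\beta(V_\beta)\geq\min\{v_\beta(L),\,o(V_\beta)\mu_\beta\}\geq v_\beta(L)-\nu_z\mu_\beta. \qedhere
\]
\end{proof}

A line $L_P$, with $P\in X'$, that passes through a nonsingular point of $\Psi$ is the tangent line of $\Psi$ there, because $\Psi$ has even order on $L_P$.

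\begin{defn}
A \textit{good point} is a nonsingular point of the curve $\Psi=0$ which, seen as a line of $\PG(2,q)$, is a tangent of $X$ at a point of $X'$.
\end{defn}

\begin{prop}\label{propgood}
The number $N$ of good points is at least $0.45\,dq$.
\end{prop}
\begin{proof}
Let $Q'=\prod_{P\in X'}L_P$, which is coprime to $\Psi$. We have $\sum_\beta v_\beta(Q')=d\abs{X'}$. We bound the term of each branch $\beta$ whose center $z$ satisfies $Q'(z)=0$.

Assume first that $z$ is nonsingular. Then exactly one factor of $Q'$ vanishes at $z$, and $v_\beta(Q')\leq v_\beta(V_\beta)+\nu_z$ by Lemma \ref{lemcontact}. If $z$ is good, then $\nu_z=2$. Otherwise $\nu_z\leq 2(k_z-1)$, and $k_z-1$ is the number of lines $L_R$ through $z$ with $R\in X\setminus X'$. Each such $L_R$ contains at most $d$ of these points $z$. Indeed, this is clear if $L_R\nmid\Psi$. If $L_R\mid \Psi$ it contains none, since the tangent line at $z$ would be $L_R$. Hence the sum of $\nu_z$ over the nonsingular centers is at most $2N+2ed$.

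Assume now that $z$ is singular. At most one factor of $Q'$ is tangent to $\beta$, and $\nu_z\leq 2k_z$. Thus, Lemma \ref{lemcontact} gives $v_\beta(Q')\leq v_\beta(V_\beta)+3k_z\mu_\beta$. By (\ref{eqsing}), there are at most $d^2/2$ singular points, and the sum of their $m_z^2$ is at most $2d^2$. Since $k^2\leq 3k(k-2)$ for $k\geq 3$, the sum of their $k_z^2$ is at most $3\sigma+2d^2$. By the Cauchy-Schwarz inequality,
$$
\sum_{z\text{ singular}}k_zm_z\leq d\sqrt{6\sigma+4d^2}.
$$

Adding all the contributions and using (\ref{eqV}), we obtain
$$
d(q-2e)\leq d\abs{X'}\leq dD+2N+2ed+3d\sqrt{6\sigma+4d^2}.
$$
By (\ref{eqnumbers}), $6\sigma+4d^2\leq 5.04\cdot 10^{-4}q^2$. Hence $2N/d\geq q(1-0.018-0.009-0.068)>0.9\,q$.
\end{proof}

\subsection{The conic}

\begin{lem}\label{lemconic}
Under the hypotheses of Theorem \ref{thmmain}, we have $q\geq 9\cdot 10^4$, and some conic contains at least $0.9\,q$ points of $X$.
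\end{lem}
\begin{proof}
The first assertion follows from $0.9\,q\leq N\leq\tau\leq\eps q^2$. By Proposition \ref{propgood}, some component $\Gamma$ of $\Psi$ over $\fqb$, of degree $r$, contains $N_\Gamma\geq 0.45\,rq$ good points. A good point is rational and lies on only one component, so $\Gamma$ is defined over $\fq$. The tangent line of $\Gamma$ at a good point does not divide $\Psi$, so $r\geq 2$. Moreover, $r\leq \tau/(0.45\,q)$.

Suppose that $r\geq 3$. If $q$ is prime, then $r\leq 3\eps q$, and Theorem \ref{thmpoints} gives $N_\Gamma\leq 0.41\,rq$. If $q$ is not prime, then $r\leq\sqrt q/9$, and Theorem \ref{thmpoints} gives
$$
N_\Gamma\leq q+r^2\sqrt q\leq \left(\tfrac13+\tfrac19\right)rq<0.45\,rq .
$$
Both cases are contradictory. Thus $\Gamma$ is a conic, and at least $0.9\,q$ of its tangent lines are of the form $L_P$, with $P\in X$. As $q$ is odd, these points $P$ lie on the dual conic of $\Gamma$.
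\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\C$ be the conic from Lemma \ref{lemconic}. We have $a,b\leq 0.11\,q$, and we count two disjoint families of tangents of $X$.

A point of $X\setminus\C$ lies on at least $(q-1)/2$ lines that miss $\C$, and at most $b-1$ of them contain another point of $X$. This gives at least $b((q+1)/2-b)\geq 0.39\,qb$ tangents.

There are $(a+1)(q+1-a)$ lines that meet $X\cap\C$ in exactly one point. Each of them is tangent to $\C$ or contains a point of $\C\setminus X$, so a point outside $\C$ lies on at most $a+2$ of them. This gives at least
$$
(a+1)(q+1-a)-b(a+2)\geq (a+1)(q-a-2b)\geq 0.67\,q(a+1)
$$
further tangents, and (\ref{eqmain}) follows.
\end{proof}

\subsection{Odd secants, semiovals and Kakeya sets}

We recall that a point outside a conic is \textit{external} if it lies on two tangents of the conic, and \textit{internal} if it lies on none. The inequality in the next result is the conjecture from \cite{bbft}.

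\begin{cor}\label{corodd}
Let $q\geq 2\cdot10^5$ be odd. Every set of $q+2$ points of $\PG(2,q)$ has at least $2q-2$ odd secants. Equality holds if and only if the set consists of a conic and an external point.
\end{cor}
\begin{proof}
If $X$ has at most $2q-2$ odd secants, then $\tau\leq 2q$ and Theorem \ref{thmmain} applies. We have $b=a+1$, so (\ref{eqmain}) gives $1.06\,(a+1)\leq 2$. Hence $a=0$ and $X=\C\cup\{R\}$. The odd secants of this set are the tangents of $\C$ that miss $R$, and the lines through $R$ that are not tangent to $\C$. There are $2(q-1)$ of them if $R$ is external, and $2(q+1)$ if $R$ is internal.
\end{proof}

A \textit{semioval} is a nonempty set with exactly one tangent at each of its points.

\begin{cor}\label{corsemioval}
Let $q\geq 2\cdot10^5$ be odd. A semioval of $\PG(2,q)$ with at most $(1+\eps)q+2$ points is a conic.
\end{cor}
\begin{proof}
We have $q+1\leq \abs X=\tau\leq 1.001\,q$, and (\ref{eqmain}) forces $a=b=0$.
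\end{proof}

For odd $q$, a union of $q+1$ lines of $\AG(2,q)$ with distinct directions has at least $q(q+1)/2+(q-1)/2$ points, and the extremal examples come from conics \cite{blokhuismazzocca}. We obtain that this structure persists well beyond the minimum.

\begin{cor}\label{corkakeya}
Let $q$ be odd, and let $K$ be a union of $q+1$ lines of $\AG(2,q)$ with distinct directions, with $\abs K=q(q+1)/2+\Delta$. Assume that $\Delta\leq \eps q^2/3$ and, if $q$ is not prime, that $\Delta\leq q^{3/2}/60$. Then all but at most $9\Delta/q$ of the lines are tangent to one conic.
\end{cor}
\begin{proof}
The given lines and the line at infinity form, by duality, a set $X$ with $t=0$. Let $k_z$ be the number of these lines through a point $z$. The points at infinity have $k_z=2$. From $\sum_{z\in K}k_z=q(q+1)$ and $\sum_{z\in K}\binom{k_z}{2}=\binom{q+1}{2}$ we get $\Delta=\sum_{z\in K}\binom{k_z-1}{2}$. Since $k(k-2)\leq 3\binom{k-1}{2}$ for $k\geq3$, Equation (\ref{eqsigma}) gives $\tau=\sigma\leq 3\Delta$, and we apply Theorem \ref{thmmain}.
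\end{proof}

\section{Sets without tangents}\label{secnone}

In this section $q$ is any prime power and $\tau=0$. Thus $G=1$, $X'=X$, and $\Phi$ is a form of degree $2t\geq 0$ that restricts to $f_P^2$ on every $L_P$. A set is \textit{of even type} if it has no odd secants.

\begin{thm}\label{thmnone}
Let $X\subset\PG(2,q)$ be a nonempty set without tangents.
\begin{enumerate}
\item[(a)] If $q\geq 5$ is odd, then $\abs X\geq \frac65q+3$.
\item[(b)] If $q$ is even and $X$ is not of even type, then $\abs X\geq\frac32q+3$.
\end{enumerate}
\end{thm}

For (a), we replace Lemma \ref{lemcontact} with a more precise local estimate.

\begin{lem}\label{lemlocal}
Let $\ell$ be a $k$-secant, with $k\geq2$, at which $\Psi$ has multiplicity $m\geq 1$. For $P\in\ell\cap X$, let $i_P$ be the order of $\Psi$ at $\ell$ on $L_P$. Then $k\,i_P^2\leq 6(k-2)\,m(m-1)$.
\end{lem}
\begin{proof}
Let $\mu$ be the multiplicity of $F$ at $\ell$, and let $j_P$ be its order on $L_P$. For each of the $k$ points $P$ we have $i_P\geq m$, $j_P\geq\mu$ and $i_P+2j_P=2k-4$. In particular, $k\geq3$ and $m+2\mu\leq 2k-4$.

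If $m+2\mu=2k-4$, then $i_P=m$ is even, so $m\geq2$. The result follows from $k\leq 3(k-2)$ and $m^2\leq 2m(m-1)$.

If $m+2\mu<2k-4$, then each $P$ satisfies $i_P>m$ or $j_P>\mu$. Hence all $k$ lines $L_P$ lie in the tangent cone of $F\Psi$, and $k\leq m+\mu$. It follows that $i_P\leq 2k-4-2\mu\leq 2m-4$, and that $k\leq m+2\mu\leq 2k-5$, i.e., $k\geq5$. For $k\geq 6$ we have
$$
k\,i_P^2\leq \tfrac32(k-2)\cdot 4(m-2)^2\leq 6(k-2)\,m(m-1).
$$
For $k=5$ the only possibility is $\mu=0$, $m=5$, $i_P=6$, and the inequality reads $180\leq 360$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnone}]
We start with (a). If $d=0$, Lemma \ref{lemnonsquare} gives $n\geq q+2+\lceil q/3\rceil$, which is at least $\frac65q+3$ for every odd $q\geq5$.

Assume that $d>0$. Each $L_P$ contains $d$ zeroes of $\Psi$, counted with their orders. They are zeroes of $f_P$, so they are rational. We add over $P\in X$, and we apply Lemma \ref{lemlocal}, the Cauchy-Schwarz inequality, (\ref{eqsigma}) and (\ref{eqsing}):
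$$
nd\leq\sum_{k_\ell\geq3}\sqrt{6\,k_\ell(k_\ell-2)\,m_\ell(m_\ell-1)}\leq\sqrt{6\,nt\,d(d-1)} .
$$
Since $d\leq 2t$, we obtain $n\leq 6t(1-1/d)\leq 6t-3$. With $t=n-q-2$, this is $5n\geq 6q+15$.

For (b), let $q$ be even and $n\leq\frac32q+2$, i.e., $2t\leq q$. We have to prove that $X$ is of even type. We first show that $\nabla\Phi=0$, which is clear if $t=0$. For $P\in X$ we can write $\Phi=\tilde f_P^{\,2}+L_PH_P$, where $\tilde f_P\in S$ restricts to $f_P$ and $H_P$ has degree $2t-1$. In characteristic $2$ this gives $\nabla \Phi=H_PP$ on $L_P$. Every line $\ell\ni P$ contains a second point $P'\in X$, so $\nabla\Phi(\ell)$ is a multiple of both $P$ and $P'$, and it must be zero. Thus $H_P$ has $q+1>2t-1$ zeroes on $L_P$, and $L_P$ divides $\nabla\Phi$. Since this holds for $n>2t-1$ lines, $\nabla\Phi=0$.

Therefore $\Phi=f^2$ for some $f\in S$, and $f$ restricts to $f_P$ on every $L_P$. The entries of $\nabla Q-fw$ have degree $n-1$ and are divisible by $Q$, so $\nabla Q=fw$. Taking the scalar product with $x$ and with $y$, and using $P\cdot y=L_P^q$, we obtain
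$$
nQ=0\qquad\text{and}\qquad Q\sum_{P\in X}L_P^{q-1}=0 .
$$
Hence $n$ is even. The value of the last sum at a line $\ell$ is $n-k_\ell$, so every $k_\ell$ is even.
\end{proof}

\begin{rem}
For even $q$, the sets of even type are the words of the binary code whose parity checks are the lines of $\PG(2,q)$. Iterative erasure decoding of this code stops at the largest set without tangents inside the erased positions. If at most $\frac32q+2$ positions are erased, that set is the support of a codeword by Theorem \ref{thmnone}. Hence, in this range, iterative decoding recovers every position that any decoder can recover.
\end{rem}

\section{Examples}\label{secexamples}

We first look at the hypotheses of Theorem \ref{thmmain}. A conic with $a$ points removed has $(a+1)(q+1-a)$ tangents, so the bound $3\tau/q$ is correct up to a constant factor. For prime $q$ the order $q^2$ in the hypothesis cannot be improved, since it is the order of the total number of lines.

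\begin{ex}
For an odd square $q$ there is a complete arc with $q-\sqrt q+1$ points \cite{fht}. It has $\sqrt q+1$ tangents at each point, so $\tau=q^{3/2}+1$. Given any conic, the arc has a point outside it, and the lines through that point show that the arc contains at most $(q+3)/2$ points of the conic. Hence, for large squares, the hypothesis $\tau\leq q^{3/2}/20$ is optimal up to the constant.
\end{ex}

\begin{ex}
Let $q\geq5$ be odd. The points $(0,1,-u)$, $(-u,0,1)$ and $(1,-u,0)$, with $u$ a nonsquare, form a well-known semioval with $3(q-1)/2$ points. Indeed, three points on different sides of the triangle, with nonzero parameters $u_1,u_2,u_3$, are collinear if and only if $u_1u_2u_3=1$. Therefore the only tangent at a point of the set is the line through the opposite vertex. This set has at most six points on any conic. Thus, the factor $1+\eps$ in Theorem \ref{thmmain} and Corollary \ref{corsemioval} cannot be replaced with $3/2$, even for prime $q$.
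\end{ex}

We turn to sets without tangents. For odd $q>5$ there are such sets with $2q-2$ points \cite{bsw}. For $q=p^h$ there are such sets with $2q+1-\frac{q-1}{p-1}$ points \cite{kmm,lsv}, which is $3(q+1)/2$ if $p=3$. Hence the best constant in Theorem \ref{thmnone}(a) lies between $6/5$ and $3/2$. Table \ref{tabla} compares the bounds, rounded up, with these constructions. Our bound is attained for $q=7$.

\begin{table}[ht]
\caption{Size of the smallest set without tangents in $\PG(2,q)$, for odd $q$.}
\centering
\begin{tabular}{||c||c|c||c||}
\hline
$q$ & Bound from \cite{bsw} & Theorem \ref{thmnone} & Construction\\
\hline\hline
7 & 10 & 12 & 12\\
27 & 31 & 36 & 42\\
81 & 87 & 101 & 123\\
101 & 107 & 125 & 200\\
243 & 251 & 295 & 366\\
1009 & 1023 & 1214 & 2016\\
\hline
\end{tabular}
\label{tabla}
\end{table}

\begin{ex}
Let $q$ be even, and let $H$ and $H'$ be distinct hyperovals with a common point. Their union has no tangents. It is not of even type, since a tangent of $H\cap H'$ meets it in three points. For $q\geq 8$, let $H$ be a conic with its nucleus, and let $H'$ be the hyperoval of the conic through that nucleus and four other points of $H$. Then $H\neq H'$ and $\abs{H\cup H'}\leq 2q-1$. Hence the smallest set in Theorem \ref{thmnone}(b) has between $\frac32q+3$ and $2q-1$ points, and the bound is attained for $q=8$.
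\end{ex}

\end{document}
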